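\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
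\newcommand{\cT}{\mathcal T}
\newcommand{\bB}{\mathbf B}
\newcommand{\sr}{\mathsf r}
\newcommand{\sj}{\mathsf j}
\newcommand{\sn}{\mathsf s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Large deviations of kinetic models for waves in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The energy density of high frequency waves in a random medium is close to
the solution of a kinetic equation for most realizations of the medium. We
compute the probability of the realizations for which it is not. We work in
the It\^o-Schr\"odinger regime, with a deterministic broad beam, in any
dimension $d$, and for any propagation distance and medium strength. If
$\eta$ is the correlation length, we show that the cumulant generating
function of the Wigner transform converges at speed $\eta^{-d}$, for all test
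functions of small amplitude. The limit is given by a pair of forward and
backward kinetic equations. This yields matching upper and lower large
deviation bounds near the kinetic solution, with a Hamiltonian of the form
predicted by Onuki, Guioth and Bouchet, and identifies the energy density
conditional on a rare measurement.
\end{abstract}

\noindent{\bf keywords:} Waves in random media, kinetic models,
It\^o-Schr\"odinger equation, large deviations

\section{Introduction}

Let us consider a monochromatic beam that travels along an axis $t$ in a
medium with a rapidly varying sound speed. In the It\^o-Schr\"odinger regime,
its envelope $\psi_\eta(x,t)$, $x\in\Rm^d$, solves
\begin{equation}\label{eq:ito}
 d\psi_\eta=\tfrac12\big(i\eta\Delta_x-R_0\big)\psi_\eta\,dt
 +i\psi_\eta B\Big(\frac x\eta,dt\Big),\qquad
 \E\{B(x,t)B(y,t')\}=R(x-y)\,t\wedge t'.
\end{equation}
Here $B$ is a real centered Gaussian field, $R_0=R(0)$, and $\eta\ll1$ is the
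transverse correlation length. Equation \eqref{eq:ito} has a unique mild
solution, whose $L^2$ norm is almost surely conserved \cite{DP}. The
distribution of the energy in phase space is described by the Wigner transform
\[
 W_\eta(t,x,k)=\frac1{(2\pi)^d}\int_{\Rm^d}e^{ik\cdot y}\,
 \psi_\eta\Big(x-\frac{\eta y}2,t\Big)
 \overline{\psi_\eta}\Big(x+\frac{\eta y}2,t\Big)dy .
\]

\head{Kinetic model.}
Let $\hat R(k)=\int e^{-ik\cdot x}R(x)dx\geq0$ be the power spectrum. The
mean of $W_\eta$, and its limit $a$ as $\eta\to0$, solve the radiative
transfer equation
\begin{equation}\label{eq:kin}
 (\partial_t+k\cdot\nabla_x)a=\cL a,\qquad \cL=\cQ-R_0,\qquad
 \cQ a=(2\pi)^{-d}\hat R*a,
\end{equation}
where the convolution is in $k$. An experiment sees a single realization of
the medium. Any use of \eqref{eq:kin}, in imaging for instance, thus depends
on knowing how likely $W_\eta$ is to be far from $a$.

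\head{Statistical instability.}
This question has mostly been studied through the variance; see
\cite{Bal,PRS,BP,BP2}. Bal and Pinaud \cite{BP} proved that, for a broad beam
and a fixed test function $\varphi$, the variance of
$\langle W_\eta,\varphi\rangle$ is $O(\eta^d)$. An error of size $r$ then has
probability $O(\eta^d/r^2)$. The fluctuations of the Wigner equation are
analyzed in \cite{KPR}. For the wave field, a Gaussian summation rule for
fourth moments is proved in \cite{GS}, and Gaussian limits in \cite{GK,BN}.
These results describe typical realizations. They do not give the probability
of a macroscopic error, which is governed by moments whose order grows like
$\eta^{-d}$.

\head{Large deviations.}
There is a prediction for that probability. Following work of Guioth, Bouchet
and Eyink on weak turbulence \cite{GBE}, Onuki, Guioth and Bouchet \cite{OGB}
derived a path large deviation principle for the Wigner transform of waves
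scattered by a time-independent random potential. Its Hamiltonian is
quadratic in the conjugate field, as in macroscopic fluctuation theory
\cite{MFT}. Consequences of such principles are developed in \cite{DB}. These
derivations are formal. For hard spheres, the corresponding result was proved
by Bodineau, Gallagher, Saint-Raymond and Simonella \cite{BGSS}, for short
times and a restricted class of test functions. We know of no rigorous
counterpart for a kinetic theory of waves.

We prove one for \eqref{eq:ito}. The source is deterministic, so that all
fluctuations are created by the medium. The propagation distance is
arbitrary. As in \cite{BGSS}, the result is local: it covers deviations that
are macroscopic but not too large.

\head{Outline.}
Section \ref{sec:main} states the results. Section \ref{sec:stab} solves the
limiting equations and proves an averaging estimate for Gaussian fields. In
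section \ref{sec:driven} we add a drift to the medium and compare the wave
field with an explicit Gaussian field. Section \ref{sec:conv} deduces the
theorems.

\section{Main results}\label{sec:main}

Throughout, $d\geq1$ and $T>0$ are arbitrary, and $R$ is an even Schwartz
function with $\hat R\geq0$.

\head{Sources and measurements.}
The source is the modulated plane wave
\[
 \psi_\eta(x,0)=\chi(x)e^{ik_0\cdot x/\eta},\qquad
 \chi\in\cS(\Rm^d),\quad k_0\in\Rm^d,
\]
and $a$ is the solution of \eqref{eq:kin} with $a(0)=|\chi(x)|^2\delta(k-k_0)$.
Let $\cT$ be the space of real Borel functions $\varphi(t,x,k)$ that are
smooth in $(x,k)$, with $\partial^\alpha_{x,k}\varphi$ bounded on
$[0,T]\times\Rm^{2d}$ for every $\alpha\geq0$. We fix a probability measure
$\mu$ on $[0,T]$ and set
\[
 \lla W,\varphi\rra=\int_{[0,T]}\langle W(t),\varphi(t)\rangle\,\mu(dt),\qquad
 \Lambda_\eta(\varphi)=\eta^d\log\E\exp\big(\eta^{-d}\lla W_\eta,\varphi\rra\big).
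\]
This includes measurements at one or several distances. Functions $\varphi$
independent of $k$ correspond to measurements of the intensity
$|\psi_\eta|^2$.

\head{The biased kinetic equations.}
For a density $n$, which may be a measure in $k$, and a function $\lambda$,
define
\begin{align}
 \cB(n,\lambda)&=\int dx\iint\hat R(k-k')\big(\lambda(x,k)-\lambda(x,k')\big)^2
 n(x,dk)\,n(x,dk'),\nonumber\\
 \cH(n,\lambda)&=\langle n,k\cdot\nabla_x\lambda+\cL\lambda\rangle
 +\tfrac12\cB(n,\lambda).\label{eq:H}
\end{align}
Up to normalization, $\cH$ is the Hamiltonian of \cite{OGB} with the
energy-conserving cross section replaced by that of \eqref{eq:kin}. For
$b=1$ and $b=\lambda$, let
\[
 \Gamma_b(t,x,k)=\int\hat R(k-k')\,b(t,x,k')
 \big(\lambda(t,x,k)-\lambda(t,x,k')\big)\,n(t,x,dk').
\]
Hamilton's equations with source $\varphi$ are
\begin{equation}\label{eq:sys}
 \begin{aligned}
 (\partial_t+k\cdot\nabla_x)n&=\cL n+2\Gamma_1n,& n(0)&=a(0),\\
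 -(\partial_t+k\cdot\nabla_x)\lambda&=\cL\lambda+\lambda\Gamma_1-\Gamma_\lambda
 +\varphi\,\mu,\qquad& \lambda(T^+)&=0.
 \end{aligned}
\end{equation}
The integral form of the second equation is \eqref{eq:mild} below. When
$\|\varphi\|_\infty$ is small, Lemma \ref{lem:sys} provides a unique solution
$(n^\varphi,\lambda^\varphi)$ near $(a,0)$. We define
\begin{equation}\label{eq:Lambda}
 \Lambda(\varphi)=\lla n^\varphi,\varphi\rra
 -\frac12\int_0^T\cB(n^\varphi,\lambda^\varphi)\,dt .
\end{equation}

\begin{theorem}\label{thm:1}
There are $\eps_0=\eps_0(d,T,R,\chi)>0$ and $c=c(d)>0$ with the following
property. The functional $\Lambda$ is analytic on
$\{\varphi\in\cT:\|\varphi\|_\infty<\eps_0\}$, and for every $\varphi$ in this
set,
\begin{equation}\label{eq:main}
 |\Lambda_\eta(\varphi)-\Lambda(\varphi)|\leq C_\varphi\,\eta^c .
\end{equation}
Moreover, let $\bbQ$ be the probability measure whose density is proportional
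to $\exp(\eta^{-d}\lla W_\eta,\varphi\rra)$. Then for every $\varphi'\in\cT$,
\begin{equation}\label{eq:lln}
 \sup_{0\leq t\leq T}\E_\bbQ\big|\langle W_\eta(t)-n^\varphi(t),\varphi'(t)\rangle\big|
 \leq C_{\varphi,\varphi'}\,\eta^c .
\end{equation}
\end{theorem}

Only the amplitude of $\varphi$ has to be small. Its derivatives and the
measure $\mu$ are unrestricted.

\head{Probability of a path.}
The action associated with $\cH$ is
\[
 \cI(n)=\sup_{\lambda'\in\cT}\int_0^T
 \big[\langle\partial_tn,\lambda'\rangle-\cH(n,\lambda')\big]dt .
\]

\begin{theorem}\label{thm:2}
Let $\varphi$ be as in Theorem \ref{thm:1}. Then
$\cI(n^\varphi)=\frac12\int_0^T\cB(n^\varphi,\lambda^\varphi)dt$. For every
finite set $\mathcal A\subset\cT$ containing $\varphi$ and every $r>0$,
\[
 \limsup_{\eta\to0}\Big|\eta^d\log\bbP\Big(\max_{\varphi'\in\mathcal A}
 |\lla W_\eta-n^\varphi,\varphi'\rra|<r\Big)+\cI(n^\varphi)\Big|\leq r .
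\]
\end{theorem}

To see which paths are covered, take $\mu=(dt+\delta_T)/(T+1)$. Choose any
$\lambda\in\cT$ such that $(\partial_t+k\cdot\nabla_x)\lambda\in\cT$, with
both functions small in the uniform norm. The first equation in
\eqref{eq:sys} then defines a path $n$, and the second defines a small
$\varphi$ for which $n=n^\varphi$.

\head{Tails of a measurement.}
Let $\lambda^0$ solve the second equation in \eqref{eq:sys} without the
$\Gamma$ terms, and set $\sigma^2=\int_0^T\cB(a,\lambda^0)dt$.

\begin{corollary}\label{cor:1}
Let $\varphi\in\cT$ with $\|\varphi\|_\infty\leq1$.
\begin{itemize}
\item[(i)] There is $K=K(d,T,R,\chi)$ such that, for $0<r\leq1$,
\[
 \limsup_{\eta\to0}\eta^d\log\bbP\big(|\lla W_\eta-a,\varphi\rra|\geq r\big)
 \leq-r^2/K .
\]
\item[(ii)] If $\sigma>0$, there is a function
$I(r)=r^2/(2\sigma^2)+O(r^3)$, analytic near $0$, such that for small $r>0$,
\[
 \lim_{\eta\to0}\eta^d\log\bbP\big(\lla W_\eta-a,\varphi\rra\geq r\big)=-I(r).
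\]
It is given by $I(r)=\cI(n^{s\varphi})$, where
$r=\lla n^{s\varphi}-a,\varphi\rra$. Conditionally on this event,
$\lla W_\eta,\varphi'\rra\to\lla n^{s\varphi},\varphi'\rra$ in probability for
every $\varphi'\in\cT$.
\end{itemize}
\end{corollary}

The Chebyshev bound $\eta^d/r^2$ is thus replaced by the exact exponential
rate. We make no claim about \eqref{eq:main} for large $\varphi$, about
localized sources, or about time-independent potentials.

\head{Method of proof.}
The quadratic variation of $\langle W_\eta,\varphi\rangle$ is quartic in
$\psi_\eta$. It reduces to $\eta^d\cB$ when the field is locally Gaussian,
but a rare medium may well focus the wave. We therefore never average
quartic expressions of the true field. Following \cite{Fol,BD}, we write
$\Lambda_\eta$ as a gain minus the cost of a drift added to the medium. We
then compare the driven field with an exactly Gaussian field built from
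\eqref{eq:sys}, somewhat as in the relative entropy method \cite{Yau}. The
comparison uses only expressions that are linear in the true field.

The maximum of the Gaussian field diverges as $\eta\to0$, and a drift could
exploit its peaks. Two arguments prevent this. Where the drift is moderate,
dispersion averages the peaks out. The places where it is large carry little
entropy, so they can be revealed in advance at negligible cost, and the
Gaussian field can be built independently of them.

\section{Functional setting and stability estimates}\label{sec:stab}

The substitution
$\psi_\eta(x,t)=e^{i(k_0\cdot x-|k_0|^2t/2)/\eta}\tilde\psi_\eta(x-k_0t,t)$
preserves the law of the noise and replaces $\varphi$ by
$\varphi(t,x+k_0t,k+k_0)$. We may thus assume that $k_0=0$. Set $N=\eta^{-d}$
and $u(t,x)=\psi_\eta(\eta x,t)$, so that
\begin{equation}\label{eq:u}
 du=\frac i{2\eta}\Delta u\,dt-\frac{R_0}2u\,dt+iu\,B(dt),\qquad
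 u(0)=\chi(\eta\,\cdot),\qquad\|u(t)\|^2=N\|\chi\|^2 .
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm, and
$(\cdot,\cdot)$ for the inner product, antilinear in the first argument. Let
$U(t)=e^{it\Delta/2\eta}$, $D=-i\nabla$ and $e_p(x)=e^{ip\cdot x}$. We realize
the noise as $B=\sr\bB$, where $\bB$ is a cylindrical Wiener process on
$L^2(\Rm^d;\Rm)$ and $\sr=\hat R^{1/2}(D)$. The operator $\sr$ is bounded from
$L^2$ to every Sobolev space.

\head{Scales.}
For a small $\gamma=\gamma(d)>0$ fixed below, let
\[
 \tau=\lceil\eta^{-\gamma}\rceil,\qquad J=\lceil T/(\eta\tau)\rceil,\qquad
 \delta=T/J\simeq\eta\tau,\qquad\rho=\tau^{-1/2}.
\]
Let $t_j=j\delta$ and $I_j=[t_j,t_{j+1})$, where the last window $I_{J-1}$
also contains $T$. Set $\delta_j=\delta+\mu(I_j)$, so that
$\sum_j\delta_j=T+1$. We split $R=R^\sharp+R^\flat$ with
$\hat R^\sharp(p)=\theta(p/\rho)\hat R(p)$. Here $\theta$ is smooth and even,
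$0\leq\theta\leq1$, $\theta=0$ on $|p|\leq1$ and $\theta=1$ on $|p|\geq2$.

Constants $K$ depend only on $(d,T,R,\chi)$, and exponents $c>0$ only on $d$.
Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, may also depend
on $\varphi$. All may change from line to line, and $\eta$ is small. For a
random variable $X$, we write $X\prec y$, or $X=O_\prec(y)$, if
$(\E|X|^q)^{1/q}\leq C_{q,\eps}\eta^{-\eps}y$ for all $q<\infty$ and $\eps>0$.
All estimates are uniform in $j$.

\head{Symbols.}
Let $\Op(b)$ be the Weyl operator with kernel
$(2\pi)^{-d}\int b(\eta\frac{x+y}2,k)e^{ik\cdot(x-y)}dk$. Then
$N\langle W_\eta,b\rangle=(u,\Op(b)u)$. Let $\cP$ be the class of symbols with
$|\partial^\alpha b|\leq C_\alpha\langle k\rangle^m$ for some $m$ and all
$\alpha$. A symbol is $O(y)$ in $\cP$ if it satisfies such bounds with
constants $C_\alpha y$. Let $S_tb(x,k)=b(x+tk,k)$. We use the following facts
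\cite[Chapter 4]{Zw}:
\begin{equation}\label{eq:calc}
 \begin{gathered}
 \|\Op(b)\|\leq K\sum_{|\alpha|\leq M_0(d)}\eta^{|\alpha|/2}\|\partial^\alpha b\|_\infty,
 \qquad\Op(b)\Op(b')=\Op\big(bb'+O(\eta)\big),\\
 U(-t)\Op(b)U(t)=\Op(S_tb),\qquad e_p^*\Op(b)e_p=\Op\big(b(\cdot,\cdot+p)\big),\\
 \Tr\Op(b)=(2\pi\eta)^{-d}\int b,\qquad
 \|\Op(b)\|_{HS}^2=(2\pi\eta)^{-d}\int|b|^2 .
 \end{gathered}
\end{equation}
The $O(\eta)$ holds in $\cP$. It holds in $C_b^\infty$ if both factors are in
$C_b^\infty$, and in $\cS$ if one factor is in $\cS$. Symbols containing
$\theta(\cdot/\rho)$ enter only through operator norms, which involve finitely
many derivatives, so they cost at most a factor $\rho^{-M_1}$ with
$M_1=M_1(d)\geq1$. We fix $\gamma$ so that $\tau^{M_1+1}\eta^{1/2}\leq1$ and
$\tau^{d+2}\eta^{1/8}\leq1$ for small $\eta$.

\head{The kinetic system.}
The second equation in \eqref{eq:sys} means
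\begin{equation}\label{eq:mild}
 \lambda(t)=\int_{[t,T]}S_{s-t}\varphi(s)\,\mu(ds)
 +\int_t^TS_{s-t}\big[\cL\lambda+\lambda\Gamma_1-\Gamma_\lambda\big](s)\,ds .
\end{equation}
For $n=n^c(t,x)\delta(k)+f(t,x,k)$, set
$\tn n=\sup\langle x\rangle^{2d+1}|n^c|+\sup\langle(x,k)\rangle^{2d+1}|f|$.

\begin{lemma}\label{lem:sys}
There is $\eps_0>0$ such that, for $\varphi\in\cT$ with
$\|\varphi\|_\infty<\eps_0$, the system \eqref{eq:sys} has a unique solution
with $\tn{n-a}\leq1$ and $\|\lambda\|_\infty\leq2\eps_0$. It is analytic in
$\varphi$, and $\tn{n-a}+\|\lambda\|_\infty\leq K\|\varphi\|_\infty$. The
functions $\lambda,\Gamma_1,\Gamma_\lambda$ belong to $\cT$. We have
$n=|\beta|^2\delta(k)+f\geq0$, where $\beta$ and $f$ are Lipschitz in $t$ with
values in $\cS$. Finally, for every $m$,
\begin{equation}\label{eq:cons}
 \sup_{t,x}\int\langle k\rangle^mn(t,x,dk)\leq K_m,\qquad
 \langle n(t),1\rangle=\|\chi\|^2,\qquad
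 \langle n(0),\lambda(0)\rangle=\lla n,\varphi\rra .
\end{equation}
\end{lemma}

\begin{proof}
Free transport over $[0,T]$ and $\cL$ are bounded for $\tn\cdot$ and for
$\|\cdot\|_\infty$. Solving the linear parts, we write \eqref{eq:sys} as
\[
 n=a+\mathcal G_+(2\Gamma_1n),\qquad
 \lambda=\lambda^0+\mathcal G_-(\lambda\Gamma_1-\Gamma_\lambda),
\]
with $\mathcal G_\pm$ bounded. The maximum principle gives
$\|\lambda^0\|_\infty\leq\|\varphi\|_\infty$. The nonlinear terms are bounded
polynomial maps, of sizes $K\tn n^2\|\lambda\|_\infty$ and
$K\tn n\|\lambda\|_\infty^2$. On the stated set, their increments are at most
$K(\eps_0\tn{\Delta n}+\|\Delta\lambda\|_\infty)$ and
$K(\eps_0^2\tn{\Delta n}+\eps_0\|\Delta\lambda\|_\infty)$. For small
$\eps_0$ we get a contraction in the norm $\tn n+4K\|\lambda\|_\infty$. Its
fixed point is interior, obeys the stated bound, and is analytic in
$(a,\lambda^0)$.

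The system commutes with translations in $x$, and the translates of
$(a,\lambda^0)$ depend smoothly on the translation in the above norms. Hence
all $x$-derivatives of $(n,\lambda)$ are bounded in these norms. It follows
that $\cQ\lambda$ and $\hat R*(\lambda^in)$, $i=0,1,2$, belong to $\cT$, since
$k$-derivatives fall on $\hat R$. Along characteristics, \eqref{eq:mild} is
then a scalar Riccati equation with coefficients in $\cT$. Its solution is
bounded, so differentiation in $(x,k)$ and Gronwall's lemma give
$\lambda\in\cT$. Thus $\Gamma_1,\Gamma_\lambda\in\cT$. Now let
\[
 G_{s,t}(x,k)=\exp\int_s^t\Big(\Gamma_1-\frac{R_0}2\Big)\big(t',x-(t-t')k,k\big)dt' .
\]
The first equation in \eqref{eq:sys} reads
\begin{equation}\label{eq:duh}
 \beta(t,x)=G_{0,t}(x,0)\chi(x),\qquad
 f(t)=\int_0^tG_{s,t}^2\,S_{s-t}\cQ n(s)\,ds .
\end{equation}
This is linear in $n$ once $\Gamma_1$ is known. Iterating it gives positivity
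and the Schwartz bounds. The moment bound uses only $|\Gamma_1|\leq K$. By
antisymmetry in $(k,k')$, we have $\langle n,\Gamma_1\rangle=0$ and
$\langle n,\lambda\Gamma_1+\Gamma_\lambda\rangle=0$. Hence
$\langle n,1\rangle$ is constant and
$d\langle n,\lambda\rangle=-\langle n,\varphi\rangle d\mu$.
\end{proof}

By \eqref{eq:mild}, the symbols $\lambda,\Gamma_1,\Gamma_\lambda$ vary by
$O(\delta_j)$ in $\cP$ on $I_j$. A subscript $j<J$ will denote the value at
$t_j$. We set $\lambda_J=0$.

\head{Gaussian fields.}
A \emph{regular field} is a random field $\Psi=\beta(\eta\,\cdot)+\xi$, where
$\xi$ is a centered circular Gaussian field with covariance operator
$(2\pi)^d\Op(f)$, and $\beta,f$ stay in bounded subsets of $\cS$ as $\eta\to0$.
Its \emph{spectrum} is $\nu=|\beta|^2\delta(k)+f$.

\begin{lemma}\label{lem:reg}
Let $\Psi$ be regular, $b\in\cP$ and $|t|\leq T$. Then $\Op(b)\Psi$ and
$U(t)\Psi$ are regular. For all $M$, $\alpha$, $b_1,b_2\in\cP$ and
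$|s|\leq\delta$, and for every bounded operator $Y$,
\begin{gather}
 \E\big\{\overline{U(s)\Op(b_1)\Psi}\;U(s)\Op(b_2)\Psi\big\}(x)
 =\int\overline{b_1}b_2\,\nu(\eta x,dk)+O(\delta\langle\eta x\rangle^{-M}),
 \label{eq:two}\\
 \|\Psi\|\prec N^{1/2},\qquad
 \sup_{|s|\leq\delta}\|\langle\eta x\rangle^M\partial^\alpha U(s)\Psi\|_\infty\prec1,
 \label{eq:sup}\\
 \operatorname{Var}(\Psi,Y\Psi)\lesssim\E\|Y\Psi\|^2+\E\|Y^*\Psi\|^2
 \lesssim N\|Y\|^2.\label{eq:var}
\end{gather}
\end{lemma}

\begin{proof}
The operator $\Op(b)$ changes $(\beta,f)$ into
$(b(\cdot,0)\beta,|b|^2f)+O(\eta)$ in $\cS$. The operator $U(t)$ changes it
into $(e^{it\eta\Delta/2}\beta,S_{-t}f)$. Since
$\E|\Psi(x)|^2=\int\nu(\eta x,dk)$, polarization gives \eqref{eq:two}. By
Gaussianity, all moments of $\partial^\alpha U(s)\Psi(x)$ decay rapidly in
$\eta x$. This gives the bound on $\|\Psi\|$. The embedding
$W^{1,q}\subset L^\infty$ in the variables $(s/\eta,x)$ bounds the
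$L^q(\bbP)$ norm of the supremum in \eqref{eq:sup} by $C(\tau N)^{1/q}$ for
all $q>d+1$. Finally, \eqref{eq:var} follows from Wick's formula because the
covariance operator is bounded.
\end{proof}

The next lemma quantifies the averaging due to free propagation over one
window. With $\Psi_i(s)=U(s)\Psi_i$, define
\begin{align*}
 \cK(\Psi_1,\Psi_2)g&=\frac1\delta\int_0^\delta
 U(-s)\Big[\Psi_1(s)\;R*\big(\overline{\Psi_2(s)}\,U(s)g\big)\Big]ds,\\
 \Pi(\Psi_1,\Psi_2)&=\frac1\delta\int_0^\delta U(-s)\otimes U(-s)
 \big[R(x-y)\Psi_1(s,x)\Psi_2(s,y)\big]ds\in L^2(\Rm^{2d}).
\end{align*}
We define $\cK^\sharp$ and $\cK^\flat$ in the same way from $R^\sharp$ and
$R^\flat$.

\begin{lemma}\label{lem:avg}
Let $\Psi$ be regular with spectrum $\nu$. Let $b_1,b_2\in C_b^\infty$ be
real, and $\Psi_i=\Op(b_i)\Psi$. Then
\begin{itemize}
\item[(i)] $\|\cK^\sharp(\Psi_1,\Psi_2)-\Op(\hat R^\sharp*(b_1b_2\nu))\|\prec\tau^{-1/4}$;
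\item[(ii)] $\|\cK^\flat(\Psi,\Psi)\|\leq K\sup_{0\leq s\leq\delta,\,x}
 \E|\Psi(s,x)|^2+O_\prec(\tau^{-1/4})$;
\item[(iii)] $\E\|\Pi(\Psi,\Psi)\|^2\lesssim N\tau^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sn(\omega)=\delta^{-1}\int_0^\delta e^{is\omega/\eta}ds$, so that
$|\sn(\omega)|\lesssim1\wedge(\tau|\omega|)^{-1}$. Uniformly in $y\in\Rm^d$,
\begin{equation}\label{eq:osc}
 \int\frac{|\sn(p\cdot l)|^2}{\langle l-y\rangle^{d+1}}dl\lesssim\tau^{-1/2}
 \quad(|p|\geq\rho),\qquad
 \int\frac{|\sn(|p|^2+p\cdot y)|^2}{\langle p\rangle^{d+1}}dp\lesssim\tau^{-1/2}.
\end{equation}
For the first bound, integrate along $p$ to get $(\tau|p|)^{-1}$. For the
second, integrate in one coordinate and use that a monic quadratic polynomial
has modulus at most $\eps$ on a set of length $O(\eps^{1/2})$.

(i) The mean of $\cK^\sharp(\Psi_1,\Psi_2)$ is the average in $s$ of
$U(-s)A_sU(s)$, where $A_s$ has kernel
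$R^\sharp(x-y)\E\{\Psi_1(s,x)\overline{\Psi_2(s,y)}\}$. Multiplying a kernel by
$R^\sharp(x-y)$ convolves its symbol with $(2\pi)^{-d}\hat R^\sharp$. The
centered parts of the fields thus contribute
$\Op(\hat R^\sharp*(b_1b_2f)+O(\delta))$ to $A_s$. Their means contribute
$\beta_1(\eta\,\cdot)\hat R^\sharp(D)\overline{\beta_2}(\eta\,\cdot)$, with
$\beta_i=b_i(\cdot,0)\beta+O(\eta)$. All these symbols decay rapidly in $k$.
By \eqref{eq:calc}, the mean is $\Op(\hat R^\sharp*(b_1b_2\nu))$ up to
$O(\delta\rho^{-M_1})$ in norm.

For the fluctuation, let $\varpi(k)=\langle k\rangle^{-d-1}$ and write
$\Psi_i=m_i+\varpi(D)Y_iZ$. Here $Z$ is a complex white noise,
$\|\hat m_i\|_{L^1}\lesssim1$, $\|Y_i\|\lesssim1$ and
$\|Y_i\|_{HS}^2\lesssim N$. The fluctuation is the sum of two terms linear in
$Z$ and a centered quadratic term $Q(Z,Z)-\E Q(Z,Z)$. By Jensen's inequality,
the moments of the last term are bounded by those of $Q(Z,Z)-Q(Z',Z')$, with
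$Z'$ an independent copy. A rotation of $(Z,Z')$ shows that this has the law
of $Q(Z,Z')+Q(Z',Z)$. So it suffices to treat $Q(Z,Z')$.

We use the noncommutative Khintchine inequality in the Schatten class $S_q$,
$2\leq q<\infty$ \cite[\S9.8]{Pis}:
\[
 \Big(\E\Big\|\sum_lZ_lA_l\Big\|_{S_q}^q\Big)^{1/q}\leq C_q\Big(
 \Big\|\Big(\sum_lA_lA_l^*\Big)^{1/2}\Big\|_{S_q}
 +\Big\|\Big(\sum_lA_l^*A_l\Big)^{1/2}\Big\|_{S_q}\Big).
\]
The two terms on the right are the norms of the \emph{flattenings} of the
coefficient tensor, in which $l$ is joined to the column or to the row
variable. Applying the inequality twice bounds $Q(Z,Z')$ by four flattenings;
see \cite{BLNH}, and \cite{DNY} for such estimates in dispersive equations.
We have $\|A\|_{S_q}\leq\|A\|^{1-2/q}\|A\|_{HS}^{2/q}$. All our flattenings
have Hilbert-Schmidt norm $O(N)$, because
$\|\cK^\sharp(g_1,g_2)\|_{HS}\leq R_0\|g_1\|\|g_2\|$. Since $q$ is arbitrary,
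it remains to show that their operator norms are $O(\tau^{-1/4})$. The bounded
factors $Y_i$ may be dropped for this purpose.

In Fourier variables, the tensor of the quadratic term is a constant times
\[
 \hat R^\sharp(p)\,\sn\big(p\cdot(k_1-k_2)\big)\varpi(k_1)\varpi(k_2)
 \qquad\text{on }\{k=k_1+p,\ k'=k_2+p\},
\]
where $k$ is the row variable and $k'$ the column variable. Each of the
following bounds comes from the first inequality in \eqref{eq:osc}.
\begin{itemize}
\item For $(k\,|\,k',k_1,k_2)$, the squared norm is the supremum in $k$ of the
integral in $(p,k_2)$ of the squared modulus. Integrating first in $k_2$ gives
$O(\tau^{-1/2})$. The flattening $(k,k_1,k_2\,|\,k')$ is symmetric to this
one.
\item The flattening $(k,k_1\,|\,k',k_2)$ is a direct integral over $p$. Each
fiber is an operator in $(k_1,k_2)$ with squared Hilbert-Schmidt norm
$O(\tau^{-1/2})$.
\item The flattening $(k,k_2\,|\,k',k_1)$ is a direct integral over
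$k_1+k_2+p$. On a fiber, use the variables $p$ and $l=k_1-k_2$, and the bound
$\varpi(k_1)\varpi(k_2)\lesssim\varpi(l)$. The squared Hilbert-Schmidt norm is
again $O(\tau^{-1/2})$.
\end{itemize}
Consider now the linear term containing $m_1$; the other one is the adjoint of
a similar term. Since $\|\hat m_1\|_{L^1}\lesssim1$, we may take $m_1=e_{k_1}$
with $k_1$ fixed. The flattening $(k\,|\,k',k_2)$ is bounded by integrating in
$k_2$, as before. For $(k,k_2\,|\,k')$, the squared norm is at most
$C\sup_{k'}\int|\hat R(p)\,\sn(|p|^2+p\cdot(k_1-k'))|^2dp$, and the second
inequality in \eqref{eq:osc} applies.

(ii) Let $\kappa$ be the standard Gaussian density and
$\kappa_\rho=\rho^d\kappa(\rho\,\cdot)$. Then
$0\leq\hat R^\flat\leq K\hat\kappa_\rho^2$. By Cauchy-Schwarz,
\[
 \big(\overline\Psi g,R^\flat*(\overline\Psi g)\big)
 \leq K\|\kappa_\rho*(\overline\Psi g)\|^2
 \leq K\big\|\kappa_\rho*|\Psi|^2\big\|_\infty\|g\|^2 .
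\]
By \eqref{eq:var}, $\kappa_\rho*|\Psi(s)|^2$ and its gradient have variance at
most $\rho^dV(x)$ at the point $x$, with $V\lesssim1$ and $\int V\lesssim N$.
Moments of Gaussian polynomials of degree two are equivalent. The Sobolev
argument of Lemma \ref{lem:reg} therefore shows that
$\kappa_\rho*|\Psi(s)|^2$ differs from its mean by $O_\prec(\rho^{d/2})$ in
the uniform norm. We conclude by averaging in $s$, since
$\rho^{d/2}\leq\tau^{-1/4}$.

(iii) The Fourier transform of $\Pi(e_{k_1},g)$ at $(k_1+p,k_2-p)$ is a
constant times $\hat R(p)\sn(|p|^2+p\cdot(k_1-k_2))\hat g(k_2)$. So
$\|\Pi(e_{k_1},g)\|^2\lesssim\tau^{-1/2}\|g\|^2$ by \eqref{eq:osc}. This
bounds the terms containing the mean of $\Psi$, whose Fourier transform is
bounded in $L^1$. The term $\Pi(\xi,\xi)$ is centered by circularity, and we
decouple it as above. The covariance of $\xi$ is at most $C\varpi(D)^2$.
Hence, for an independent copy $\xi'$,
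\[
 \E\|\Pi(\xi,\xi')\|^2\lesssim\int\varpi(k_1)^2\,\E\|\Pi(e_{k_1},\xi')\|^2dk_1
 \lesssim N\tau^{-1/2}.\qedhere
\]
\end{proof}

\section{Estimates for the driven wave field}\label{sec:driven}

We fix $\varphi$ and the solution $(n,\lambda)$ of Lemma \ref{lem:sys}. In
this section, $\bB'$ is a cylindrical Wiener process for some filtration
$(\cF_t)$, and $B'=\sr\bB'$. We may add independent Gaussian variables to the
probability space, revealed at the times $t_1,\dots,t_J$.

\head{The Gaussian reference field.}
Given fields $\Phi_j$, we write $\Phi(t)=U(t-t_j)\Phi_j$ for $t\in I_j$, and
\[
 \zeta_j^0=i\int_{I_j}U(t_{j+1}-s)\big[\Phi(s)B'(ds)\big].
\]

\begin{lemma}\label{lem:ref}
There are $\cF_{t_j}$-measurable regular fields $\Phi_j$, with spectrum
$n(t_j)+O(\delta)$ and $\Phi_0=\chi(\eta\,\cdot)$, which are jointly
independent of $\cF_0$ and satisfy
\begin{equation}\label{eq:rec}
 \Phi_{j+1}=U(\delta)\Big(1+\delta\Op\big(\Gamma_{1,j}-\tfrac{R_0}2\big)\Big)\Phi_j
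 +\zeta_j+r_j .
\end{equation}
Here $\zeta_j$ is centered and independent of $\cF_{t_j}$, the field
$\delta^{-1/2}\zeta_j$ is regular, and
\begin{equation}\label{eq:coup}
 \E\|r_j\|^2\lesssim(\delta\delta_j)^2N,\qquad
 \E\|\zeta_j-\zeta_j^0\|^2\lesssim\delta N\eta^c .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_j$ be the convolution of $\cQ n(t_j)\geq0$ with
$(\pi\eta)^{-d}e^{-(|x|^2+|k|^2)/\eta}$. Then $g_j=\cQ n(t_j)+O(\eta)$ in
$\cS$. The operator $C_j=\delta(2\pi)^d\Op(g_j)$ is nonnegative, being an
average of projections on coherent states. We shall construct independent
centered circular Gaussian fields $\zeta_j$ with covariances $C_j$, and set
\[
 \Phi_j=\beta(t_j,\eta\,\cdot)
 +\sum_{l<j}\Op(G_{t_{l+1},t_j})\,U(t_j-t_{l+1})\zeta_l .
\]
By \eqref{eq:calc}, the covariance symbol of $\Phi_j$ is, up to $O(\eta)$, a
Riemann sum for \eqref{eq:duh}. It equals $f(t_j)+O(\delta)$ in $\cS$. Next,
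\[
 S_\delta G_{s,t_{j+1}}=G_{s,t_j}\Big(1+\delta\big(\Gamma_{1,j}-\tfrac{R_0}2\big)
 +O(\delta\delta_j)\Big)\quad\text{in }\cP .
\]
Together with \eqref{eq:calc} and the independence of the $\zeta_l$, this
gives \eqref{eq:rec} and the bound on $r_j$. For the mean of $\Phi_j$ we also
use $e^{i\delta\eta\Delta/2}\beta=\beta+O(\delta\eta)$.

Suppose now that $\zeta_l$ has been constructed for $l<j$. View
$L^2(\Rm^d;\mathbb C)$ as a real Hilbert space. Given $\cF_{t_j}$, the field
$\zeta_j^0$ is centered Gaussian, with a real covariance operator $\Sigma^0$.
The linear part of $2\Sigma^0$ is
$\delta U(\delta)\cK(\Phi_j,\Phi_j)U(-\delta)$. Its antilinear part has kernel
$-\delta\,U(\delta)\otimes U(\delta)\,\Pi(\Phi_j,\Phi_j)$. The target
covariance is $\Sigma=C_j/2$. By Lemma \ref{lem:avg},
$\Sigma^0-\Sigma=\delta(Y_1+Y_2+Y_3)$ with
\[
 \|Y_1\|\prec\tau^{-1/4},\qquad\E\|Y_2\|_{HS}^2\lesssim N\tau^{-1/2},\qquad
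 \E\|Y_3\|_{S_1}\lesssim N\tau^{-1/2}.
\]
Here $Y_2$ collects $\Pi$ and $\Op(\hat R^\flat*n(t_j))$, for which we use
$\|\hat R^\flat\|^2\lesssim\rho^d$. The term $Y_3$ comes from
$\cK^\flat(\Phi_j,\Phi_j)$, which is nonnegative with trace
$R^\flat(0)\|\Phi_j\|^2$.

Let $A=|\eta x|^2+|D|^2$, and let $P$ be its spectral projection on
$[0,L^2]$, $L\geq1$. The rank of $P$ is $O(L^{2d}N)$, so
\[
 \E\|P(\Sigma^0-\Sigma)P\|_{S_1}\lesssim\delta NL^{2d}\tau^{-1/4}\eta^{-\eps}.
\]
Both $\Sigma^0$ and $\Sigma$ satisfy $\E\Tr((1+A)\Sigma)\lesssim\delta N$. For
$\Sigma^0$, this follows from the It\^o isometry, the regularity of $\Phi_j$,
and the bounds $U(-s)AU(s)\lesssim A$ and $e_p^*Ae_p\lesssim A+|p|^2$. For a
nonnegative operator,
$\|\Sigma-P\Sigma P\|_{S_1}\leq2(\Tr\Sigma\;\Tr(1-P)\Sigma)^{1/2}$. In both
cases this is $O(\delta N/L)$ in expectation. With $L=\tau^{1/(16d)}$, we
obtain $\E\|\Sigma^0-\Sigma\|_{S_1}\lesssim\delta N\eta^c$.

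Write $\zeta_j^0=(\Sigma^0)^{1/2}Z_j$, where $Z_j$ is a standard cylindrical
Gaussian vector given $\cF_{t_j}$. On the kernel of $\Sigma^0$, we define
$Z_j$ with the auxiliary variables. Set $\zeta_j=\Sigma^{1/2}Z_j$. Its
conditional law is the required deterministic one, so it is independent of
$\cF_{t_j}$. The Powers-St\o rmer inequality \cite{PS},
$\|\Sigma^{1/2}-(\Sigma^0)^{1/2}\|_{HS}^2\leq\|\Sigma-\Sigma^0\|_{S_1}$, gives
the second bound in \eqref{eq:coup}.
\end{proof}

\head{The reference drift.}
For $b=1$ or $b=\lambda$ and $t\in I_j$, let
$\Phi^b(t)=U(t-t_j)\Op(b_j)\Phi_j$. Define the real fields
\[
 \sj=i\big(\overline{\Phi^\lambda}\,\Phi-\overline\Phi\,\Phi^\lambda\big),\qquad
 v_\Phi=\sr\,\theta(D/\rho)\,\sj,\qquad h_\Phi=\sr v_\Phi=R^\sharp*\sj .
\]
For real $h$, we have $2\re(\Phi^\lambda,ih\Phi)=(h,\sj)$. Since
$\|R^\sharp\|_{L^1}\lesssim1$, Lemma \ref{lem:reg} gives
$\E\|\sj(t)\|^2\lesssim N$, $\E|\partial^\alpha h_\Phi(t,x)|^2\lesssim1$ and
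$\sup_{t\in I_j}\|\partial^\alpha h_\Phi(t)\|_\infty\prec1$.

\begin{lemma}\label{lem:fb}
For $b\in\{1,\lambda\}$ and $t\in[0,T]$,
\begin{gather}
 \Big\|\frac1\delta\int_{I_j}U(t_j-s)\big[ih_\Phi\Phi^b\big](s)\,ds
 -\Op(\Gamma_{b,j})\Phi_j\Big\|\prec\tau^{-1/4}N^{1/2},\label{eq:HF}\\
 \E\|\sr\sj(t)-v_\Phi(t)\|^2\lesssim N\tau^{-1/2},\qquad
 \E\int_0^T\|v_\Phi\|^2dt=N\int_0^T\cB(n,\lambda)dt+O(N\eta^c).\label{eq:cost}
\end{gather}
\end{lemma}

\begin{proof}
With $\Phi_j^b=\Op(b_j)\Phi_j$, the average in \eqref{eq:HF} equals
\[
 \cK^\sharp(\Phi_j^b,\Phi_j)\Phi_j^\lambda
 -\cK^\sharp(\Phi_j^b,\Phi_j^\lambda)\Phi_j .
\]
By Lemma \ref{lem:avg}(i), up to the stated error, this is
$\Op(\Gamma^\sharp_{b,j})\Phi_j$, where
$\Gamma_b^\sharp=\lambda\hat R^\sharp*(bn)-\hat R^\sharp*(b\lambda n)$. Since
$|\lambda(k)-\lambda(k')|\lesssim\rho$ when $|k-k'|\leq2\rho$, we have
$\|\Gamma_b^\sharp-\Gamma_b\|_\infty\lesssim\rho$. Now \eqref{eq:HF} follows
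from \eqref{eq:calc}.

The first quantity in \eqref{eq:cost} is at most
$C\int_{|p|\leq2\rho}\E|\hat\sj(t,p)|^2dp$. Each $\hat\sj(t,p)$ is a bounded
quadratic form in $\Phi_j$, with variance $O(N)$ by \eqref{eq:var}. Also
$\|\E\sj\|^2\lesssim\delta^2N$ by \eqref{eq:two}, because $\lambda$ is real.
This proves the first bound. Consequently
$\E\|v_\Phi\|^2=2\re\E(\Phi^\lambda,ih_\Phi\Phi)+O(N\eta^c)$. By \eqref{eq:HF}
with $b=1$, the average of this over $I_j$ is
$2N\langle n,\lambda\Gamma_1\rangle(t_j)+O(N\eta^c)$. Finally,
$2\langle n,\lambda\Gamma_1\rangle=\cB(n,\lambda)$ by symmetrization, and this
function varies by $O(\delta_j)$ on $I_j$.
\end{proof}

\head{A balance identity.}
Let $v$ be a progressively measurable process in $L^2(\Rm^d;\Rm)$ with
$\E\int_0^T\|v\|^2dt\lesssim N$, and let $h=\sr v$. Let $u$ be an adapted mild
solution of \eqref{eq:u} with $B(dt)=B'(dt)+h\,dt$, of constant norm. We call
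it the \emph{driven field}. Set $u_j=u(t_j)$, $w=u-\Phi$, $w_j=u_j-\Phi_j$, and
\[
 D_v^2=\E\int_0^T\|v-v_\Phi\|^2dt,\qquad
 D_u^2=\sup_{0\leq t\leq T}\E\|w(t)\|^2 .
\]
Both quantities are $O(N)$. For $t_j\leq t\leq t_{j+1}$, let
\[
 z_j(t)=u(t)-U(t-t_j)u_j=z_j^h(t)+z_j^0(t),\qquad
 z_j^h(t)=i\int_{t_j}^tU(t-s)[hu](s)\,ds .
\]
The term $z_j^0$ contains the damping and the stochastic integral. Since
$\|u\|$ is constant, the Burkholder inequality gives
$\|z_j^0(t)\|\prec(\delta N)^{1/2}$. Let
$E_j=N^{-1}\E\int_{I_j}\|v\|^2dt$, so that $\sum_jE_j\lesssim1$. If $\Psi$ is
a regular field, correlated with $u$ in any way, then
$|(\Psi,z_j^h(t))|\leq\sup_{|s|\leq\delta}\|U(s)\Psi\|_\infty\|u\|\int_{I_j}\|h\|$.
Hence \eqref{eq:sup} yields
\begin{equation}\label{eq:freeze}
 \E|(\Psi,z_j^h(t))|\lesssim\eta^{-\eps}N(\delta E_j)^{1/2},\qquad
 \E|(\Psi,z_j(t))|\lesssim\eta^{-\eps}N\delta^{1/2}.
\end{equation}
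We set $\varphi^b=\varphi$ for $b=\lambda$. For $b=1$, we set $\varphi^b=0$
and $b_J=1$.

\begin{lemma}\label{lem:bal}
Let $b\in\{1,\lambda\}$ and $X_j^b=\E(\Op(b_j)\Phi_j,u_j)$. Then
\begin{equation}\label{eq:bal}
 X_{j+1}^b-X_j^b=-\int_{I_j}\E(\Op(\varphi^b)\Phi,u)\,d\mu
 +\int_{I_j}\E\big(\Phi^b,i(h-h_\Phi)\Phi\big)dt+\cR_j^b+\epsilon_j,
\end{equation}
where $\sum_j|\epsilon_j|\lesssim N\eta^c$ and
\[
 \cR_j^b=\int_{I_j}\E\big(\Phi^b,i(h-h_\Phi)U(t-t_j)w_j\big)dt
 +\int_{I_j}\E(\Phi^b,ihz_j)\,dt .
\]
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to terms whose absolute values sum over $j$
to $O(N\eta^c)$, and $[g]=\E(\Op(g)\Phi_j,u_j)$ for a symbol $g$. We have
\[
 X_{j+1}^b-X_j^b=\E\big(U(\delta)\Op(b_j)\Phi_j,z_j(t_{j+1})\big)
 +\E\big(\Op(b_{j+1})\Phi_{j+1}-U(\delta)\Op(b_j)\Phi_j,u_{j+1}\big).
\]
In the first term, the stochastic integral has mean zero. By
\eqref{eq:freeze}, this term is
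\begin{equation}\label{eq:b1}
 \int_{I_j}\E\big(\Phi^b,(ih-\tfrac{R_0}2)u\big)dt
 \approx\int_{I_j}\E(\Phi^b,ihu)dt-\delta\tfrac{R_0}2[b_j].
\end{equation}
In the second term we insert \eqref{eq:rec}. The remainder $r_j$ contributes
$O(\delta\delta_jN)$. The terms containing $\Phi_j$ add up to
$U(\delta)\Op(g)\Phi_j$, where
\[
 g=S_\delta b_{j+1}-b_j+\delta b_j\big(\Gamma_{1,j}-\tfrac{R_0}2\big)
 +O(\delta\delta_j)=O(\delta_j)\quad\text{in }\cP .
\]
By \eqref{eq:freeze}, their contribution is $\approx[g]$.

It remains to treat $\zeta_j$. As it is centered and independent of
$\cF_{t_j}$, its contribution is $\E(\Op(b_{j+1})\zeta_j,z_j(t_{j+1}))$. By
\eqref{eq:freeze}, the part $z_j^h$ gives
$O(\eta^{-\eps}N\delta E_j^{1/2})$, and
$\delta\sum_jE_j^{1/2}\lesssim\delta^{1/2}$. The damping gives
$O(\delta^{3/2}N)$. Against the stochastic integral, we may replace $\zeta_j$
by $\zeta_j^0$ at a cost $O(\delta N\eta^c)$, by \eqref{eq:coup}. The It\^o
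isometry, \eqref{eq:calc} and \eqref{eq:freeze} then give
\[
 \int_{I_j}\E\big(\Op(\cQ S_{t_{j+1}-s}b_{j+1})\Phi(s),u(s)\big)ds
 \approx\delta[\cQ b_j].
\]
Adding the contributions, we find
\[
 X_{j+1}^b-X_j^b\approx\big[S_\delta b_{j+1}-b_j+\delta(\cL b_j+b_j\Gamma_{1,j})\big]
 +\int_{I_j}\E(\Phi^b,ihu)dt .
\]
The symbol in brackets equals
$\delta\Gamma_{b,j}-\int_{I_j}S_{s-t_j}\varphi^b(s)\mu(ds)+O(\delta\delta_j)$.
For $b=\lambda$ this is \eqref{eq:mild}, and for $b=1$ it holds because
$\cL1=0$. By \eqref{eq:calc} and \eqref{eq:freeze}, the $\mu$-integral
produces the first term of \eqref{eq:bal}. Finally, on $I_j$,
\[
 hu=h_\Phi U(t-t_j)u_j+(h-h_\Phi)\Phi+(h-h_\Phi)U(t-t_j)w_j+hz_j .
\]
By \eqref{eq:HF}, the first term contributes $\approx-\delta[\Gamma_{b,j}]$,
which cancels $\delta[\Gamma_{b,j}]$. The other three give the rest of
\eqref{eq:bal}.
\end{proof}

\head{The remainder.}
Divide each window into $\tau$ equal intervals, whose length lies in
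$[\eta/2,\eta]$. A \emph{cell} is a set $\fc=I\times(y+(-1,1)^d)$, where $I$
is such an interval and $y\in\mathbb Z^d$. Define
\[
 \mathcal E_\fc(v)=\int_I\|\sr v(t)\|^2_{H^{2d+2}(y+(-1,1)^d)}dt,
 \qquad\text{so that}\quad
 \sum_\fc\mathcal E_\fc(v)\leq K\int_0^T\|v\|^2dt .
\]
For cells with $|y|\leq\eta^{-2}$, the \emph{level} $\ell_\fc(v)$ is the least
integer $\ell\geq0$ such that $\mathcal E_\fc(v)\leq2^\ell\eta^{-1/2}$. Since
$\ell\leq2^{\ell-1}$ for integers $\ell\geq1$,
\begin{equation}\label{eq:levels}
 \sum_\fc\ell_\fc(v)\leq K\eta^{1/2}\int_0^T\|v\|^2dt .
\end{equation}
We say that $v$ is \emph{prepared} if there is a process $v^\circ$ whose levels
are $\cF_0$-measurable and such that
$\E\int_0^T\|v-v^\circ\|^2dt\lesssim N\eta^{1/3}$.

\begin{lemma}\label{lem:rem}
If $v$ is prepared, or if $v=v_\Phi$, then for $b\in\{1,\lambda\}$,
\[
 \sum_j|\cR_j^b|\leq K\|b\|_\infty D_vD_u+CN\eta^c .
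\]
\end{lemma}

\begin{proof}
By Cauchy-Schwarz, the first integral in $\cR_j^b$ is bounded by
\[
 \E\Big\{\Big(\int_{I_j}\|v-v_\Phi\|^2dt\Big)^{1/2}
 \big(\delta\|\cK(\Phi_j^b,\Phi_j^b)\|\big)^{1/2}\|w_j\|\Big\}.
\]
Lemma \ref{lem:avg}, together with \eqref{eq:calc}, \eqref{eq:cons} and
\eqref{eq:two}, gives
$\|\cK(\Phi_j^b,\Phi_j^b)\|\leq K\|b\|_\infty^2+O_\prec(\eta^c)$. Since
$\|w_j\|\prec N^{1/2}$, summing over $j$ gives a bound of the required form.

Consider the second integral when $v$ is prepared. Call a cell \emph{weak} if
$\mathcal E_\fc(v^\circ)\leq\eta^{-1/2}$. Call the other cells \emph{strong}
if $|y|\leq\eta^{-2}$, and \emph{remote} if $|y|>\eta^{-2}$. Take a partition
of unity $\sum_y\omega(x-y)=1$, with $0\leq\omega\in C_c^\infty((-1,1)^d)$.
Summing $1_I(t)\omega(x-y)\sr v^\circ$ over each class of cells, we write
\[
 h=h^{\rm w}+h^{\rm s}+h^{\rm r}+\sr(v-v^\circ).
\]
These terms need not be adapted. We have $\|z_j\|\leq2\|u\|$, and
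\eqref{eq:sup} bounds $\Phi^b$ by $O_\prec(1)$ everywhere and by
$O_\prec(\eta)$ on remote cells. So the last two terms contribute
$O(N\eta^c)$.

\emph{Weak cells.} Let $g=h^{\rm w}\Phi^b$. The part $z_j^0$ contributes
$O(\eta^{-\eps}\delta^{1/2}N)$ in total. For the part $z_j^h$, we write
\[
 \int_{I_j}(g,z_j^h)dt=\int_{I_j}(\tilde g(s),ihu(s))ds,\qquad
 \tilde g(s)=\int_s^{t_{j+1}}U(s-t)g(t)\,dt .
\]
For $|t|\leq\delta$, the kernel of $U(t)(1-\Delta)^{-d-1}$ is bounded by
$C\tau^{d+1}\langle x\rangle^{-d-1}$, as $d+1$ integrations by parts show. A
window consists of $\tau$ intervals of length at most $\eta$. By the
definition of weak cells and \eqref{eq:sup},
\[
 \sup_{s\in I_j}\|\tilde g(s)\|_\infty\lesssim\tau^{d+1}\sup_y
 \int_{I_j}\|g(t)\|_{H^{2d+2}(y+(-1,1)^d)}dt
 \prec\tau^{d+2}(\eta\cdot\eta^{-1/2})^{1/2}\leq\eta^{1/8}.
\]
The total contribution is thus at most
$C\eta^{1/8-\eps}N\sum_j(\delta E_j)^{1/2}\lesssim N\eta^c$. When $v=v_\Phi$,
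this argument applies to the whole of $h=h_\Phi$, which settles that case.

\emph{Strong cells.} We apply the Sobolev embedding on a cell in the variables
$(t/\eta,x)$, using $\eta\partial_t\Phi^b=\frac i2\Delta\Phi^b$. With
\eqref{eq:two} and \eqref{eq:cons}, it gives
$\E\sup_\fc|\Phi^b|^2\leq K\|b\|_\infty^2+C\delta$. The levels
$\ell_\fc=\ell_\fc(v^\circ)$ are independent of $\Phi$. Therefore
\[
 \E\int_0^T\|h^{\rm s}\Phi^b\|^2dt
 \leq\E\sum_{\fc\ \rm strong}2^{\ell_\fc}\eta^{-1/2}\sup_\fc|\Phi^b|^2
 \leq(K\|b\|_\infty^2+C\delta)\,\E\sum_{\fc\ \rm strong}\mathcal E_\fc(v^\circ).
\]
Write $v^\circ=(v-v_\Phi)+(v^\circ-v)+v_\Phi$. We have
$\E\,\mathcal E_\fc(v_\Phi)\lesssim\eta$. By \eqref{eq:levels}, the expected
number of strong cells is $O(\eta^{1/2}N)$. Using the independence again, the
last expectation is at most $KD_v^2+CN\eta^{1/3}$. Finally,
$z_j(t)=w(t)-U(t-t_j)w_j$ satisfies $\E\|z_j(t)\|^2\leq4D_u^2$. By
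Cauchy-Schwarz, the strong cells contribute at most
$K\|b\|_\infty D_vD_u+CN\eta^c$.
\end{proof}

We now combine the two balance identities. Let
$F(u)=\int(u,\Op(\varphi)u)\,d\mu=N\lla W_\eta,\varphi\rra$.

\begin{proposition}\label{prop:ver}
Let $\eps_0$ be small enough. If $v$ is prepared, or if $v=v_\Phi$, then
\begin{gather}
 D_u^2\leq KD_v^2+CN\eta^c,\label{eq:stab}\\
 \Big|\E\Big\{F(u)-\frac12\int_0^T\|v\|^2dt\Big\}-N\Lambda(\varphi)
 +\frac12D_v^2\Big|\leq\frac14D_v^2+CN\eta^c .\label{eq:ver}
\end{gather}
\end{proposition}

\begin{proof}
Take $b=1$ in \eqref{eq:bal}. The first term vanishes and the second is purely
imaginary. As $X_0^1=N\|\chi\|^2$, Lemma \ref{lem:rem} gives
$|\re X_j^1-N\|\chi\|^2|\leq KD_vD_u+CN\eta^c$. By \eqref{eq:cons},
$\E\|\Phi_j\|^2=N\|\chi\|^2+O(\delta N)$. Hence
$\E\|w_j\|^2\leq KD_vD_u+CN\eta^c$. For $t\in I_j$,
\[
 \|w(t)\|^2=\|w_j\|^2-2\re(\Phi(t),z_j(t)),
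\]
and the last term is controlled by \eqref{eq:freeze}. Thus
$D_u^2\leq KD_vD_u+CN\eta^c$, which is \eqref{eq:stab}.

Now take $b=\lambda$ and sum \eqref{eq:bal} over all $j$. We have
$X_J^\lambda=0$ and, by \eqref{eq:cons},
$X_0^\lambda=N\lla n,\varphi\rra+O(\eta N)$. Also
$2\re(\Phi^\lambda,i(h-h_\Phi)\Phi)=(v-v_\Phi,\sr\sj)$, and \eqref{eq:cost}
allows us to replace $\sr\sj$ by $v_\Phi$. We obtain
\[
 2\re\int\E(\Op(\varphi)\Phi,u)d\mu=2N\lla n,\varphi\rra
 +\E\int_0^T(v-v_\Phi,v_\Phi)dt+2\re\sum_j\cR_j^\lambda+O(N\eta^c).
\]
We combine this with the identities
\begin{gather*}
 (u,\Op(\varphi)u)=2\re(\Op(\varphi)\Phi,u)-(\Phi,\Op(\varphi)\Phi)
 +(w,\Op(\varphi)w),\\
 (v-v_\Phi,v_\Phi)-\tfrac12\|v\|^2=-\tfrac12\|v_\Phi\|^2-\tfrac12\|v-v_\Phi\|^2 .
\end{gather*}
By \eqref{eq:two}, $\E F(\Phi)=N\lla n,\varphi\rra+O(\delta N)$. By
\eqref{eq:cost} and \eqref{eq:Lambda}, the left side of \eqref{eq:ver} is
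therefore at most
\[
 2\sum_j|\cR_j^\lambda|+\sup_t\|\Op(\varphi(t))\|D_u^2+CN\eta^c
 \leq K\|\varphi\|_\infty(D_vD_u+D_u^2)+CN\eta^c .
\]
We used $\|\lambda\|_\infty\leq K\|\varphi\|_\infty$ and \eqref{eq:calc}. By
\eqref{eq:stab}, this is at most $K\eps_0D_v^2+CN\eta^c$. The constant $K$
does not depend on $\varphi$, so we may choose $\eps_0$ with
$K\eps_0\leq1/4$.
\end{proof}

\section{Convergence of the generating function}\label{sec:conv}

We recall F\"ollmer's entropy formula \cite{Fol}. Let $\bB$ be a cylindrical
Wiener process under $\bbP$, with natural filtration $(\cF_t^\bB)$, and let
$\bbQ$ have a bounded $\cF_T^\bB$-measurable density. There is a progressively
measurable drift $v$ such that $\bB-\int_0^\cdot v\,dt$ is a Wiener process
under $\bbQ$, and
\begin{equation}\label{eq:fol}
 \log\frac{d\bbQ}{d\bbP}=\int_0^T(v,d\bB)-\frac12\int_0^T\|v\|^2dt
 \quad\bbQ\text{-a.s.},\qquad
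 H(\bbQ|\bbP)=\frac12\E_\bbQ\int_0^T\|v\|^2dt,
\end{equation}
where $H$ is the relative entropy. The proof, by martingale representation of
the density and Girsanov's theorem, is the same as in finite dimension.

\begin{proof}[Proof of Theorem \ref{thm:1}]
The analyticity of $\Lambda$ follows from Lemma \ref{lem:sys}.

\head{The lower bound.}
Start from a Wiener process $\bB'$, construct $\Phi$ by Lemma \ref{lem:ref},
and set $\bB=\bB'+\int_0^\cdot v_\Phi\,dt$. On $I_j$, the drift $v_\Phi$ is
$\cF_{t_j}$-measurable. Conditioning window by window shows that
\[
 M=\exp\Big(-\int_0^T(v_\Phi,d\bB')-\frac12\int_0^T\|v_\Phi\|^2dt\Big)
\]
has mean one. Under the measure with density $M$, the process $\bB$ is a
Wiener process. Let $u$ solve \eqref{eq:u} with this noise. Under the original
measure, $u$ is the driven field with $v=v_\Phi$, so that $D_v=0$. Jensen's
inequality and \eqref{eq:ver} give
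\begin{equation}\label{eq:low}
 N\Lambda_\eta(\varphi)=\log\E\{Me^{F(u)}\}
 \geq\E\Big\{F(u)-\frac12\int_0^T\|v_\Phi\|^2dt\Big\}
 \geq N\Lambda(\varphi)-CN\eta^c .
\end{equation}

\head{The upper bound.}
Let $\bbQ$ be as in the theorem, and let $v^\circ$ be its drift. Since
$|F(u)|\lesssim N$, we have $H(\bbQ|\bbP)\lesssim N$. By \eqref{eq:fol},
\begin{equation}\label{eq:gibbs}
 N\Lambda_\eta(\varphi)=\E_\bbQ\Big\{F(u)-\frac12\int_0^T\|v^\circ\|^2dt\Big\},
 \qquad\E_\bbQ\int_0^T\|v^\circ\|^2dt\lesssim N .
\end{equation}
Let $\ell=(\ell_\fc(v^\circ))_\fc$ be the family of levels. It takes countably
many values, and it is indexed by $m\lesssim\eta^{-2d-1}$ cells. We bound its
Shannon entropy $H(\ell)$ under $\bbQ$ by the cross entropy with the product
of the geometric laws $(1-1/m)m^{-l}$, $l\geq0$. By \eqref{eq:levels},
\[
 H(\ell)\leq-m\log(1-1/m)+\log m\;\E_\bbQ\sum_\fc\ell_\fc
 \lesssim1+N\eta^{1/2}|\log\eta|\lesssim N\eta^{1/3}.
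\]

We now reveal $\ell$ at time $0$. That the cost of doing so is $H(\ell)$ is a
result of Yor \cite{Yor}; we recall the argument. For each value $l$ of
positive probability, let $\bbQ_l=\bbQ(\,\cdot\,|\ell=l)$, and let $v^l$ be
its drift with respect to $\bbP$. Subtracting the two density formulas
\eqref{eq:fol}, we find that $\bbQ_l$-almost surely
\[
 -\log\bbQ(\ell=l)=\int_0^T(v^l-v^\circ,d\bB-v^ldt)
 +\frac12\int_0^T\|v^l-v^\circ\|^2dt .
\]
The stochastic integral has mean zero under $\bbQ_l$. Set $v=v^l$ on
$\{\ell=l\}$. Averaging over $l$, we get
\[
 \frac12\E_\bbQ\int_0^T\|v-v^\circ\|^2dt=H(\ell)\lesssim N\eta^{1/3}.
\]
The process $\bB'=\bB-\int_0^\cdot v\,dt$ is a Wiener process under every
$\bbQ_l$. Hence it is a Wiener process under $\bbQ$ for the filtration
$\cF_t=\cF_t^\bB\vee\sigma(\ell)$. In this setting, $u$ is the driven field
with drift $v$, and $v$ is prepared. Replacing $v^\circ$ by $v$ in
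\eqref{eq:gibbs} costs $O(N\eta^{1/6})$. By \eqref{eq:ver},
\begin{equation}\label{eq:up}
 N\Lambda_\eta(\varphi)\leq N\Lambda(\varphi)-\tfrac14D_v^2+CN\eta^c .
\end{equation}
Together with \eqref{eq:low}, this proves \eqref{eq:main}.

\head{The biased energy density.}
Comparing \eqref{eq:low} with \eqref{eq:up} also gives
$D_v^2\lesssim N\eta^c$ under $\bbQ$. By \eqref{eq:stab},
$D_u^2\lesssim N\eta^c$. Thus $(u,\Op(\varphi')u)$ and
$(\Phi,\Op(\varphi')\Phi)$ differ by $O(N\eta^c)$ in $L^1(\bbQ)$, uniformly in
$t$. By Lemma \ref{lem:reg}, the latter has mean
$N\langle n(t),\varphi'(t)\rangle+O(\delta N)$ and variance $O(N)$. This
proves \eqref{eq:lln}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Write $(n,\lambda)=(n^\varphi,\lambda^\varphi)$, and let
$\cB(n;\lambda,\lambda')$ be the symmetric bilinear form associated with
$\cB(n,\cdot)$. By \eqref{eq:sys} and \eqref{eq:H},
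\[
 \langle\partial_tn,\lambda'\rangle-\cH(n,\lambda')
 =\cB(n;\lambda,\lambda')-\tfrac12\cB(n,\lambda')
 =\tfrac12\cB(n,\lambda)-\tfrac12\cB(n,\lambda-\lambda').
\]
Since $\cB\geq0$, we obtain
$\cI(n)=\frac12\int\cB(n,\lambda)dt=\lla n,\varphi\rra-\Lambda(\varphi)$. Let
$A$ be the event in the theorem. Then
\[
 \bbP(A)=e^{N\Lambda_\eta(\varphi)}\,
 \E_\bbQ\big\{1_Ae^{-N\lla W_\eta,\varphi\rra}\big\}.
\]
On $A$, we have $|\lla W_\eta-n,\varphi\rra|<r$. By \eqref{eq:lln},
$\bbQ(A)\to1$. We conclude by \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Let $g(s)=\Lambda(s\varphi)$ for $|s|<\eps_0$. By \eqref{eq:Lambda} and Lemma
\ref{lem:sys},
\[
 g(s)-s\lla a,\varphi\rra\leq s\lla n^{s\varphi}-a,\varphi\rra\leq Ks^2 .
\]
Increase $K$ so that $1/(2K)<\eps_0$. The exponential Chebyshev inequality
with $s=\pm r/(2K)$, together with \eqref{eq:main}, gives (i).

The derivative of $s\mapsto\Lambda_\eta(s\varphi)$ is the biased mean of
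$\lla W_\eta,\varphi\rra$. By \eqref{eq:lln} and bounded convergence,
$g'(s)=\lla n^{s\varphi},\varphi\rra$. Therefore
$sg'(s)-g(s)=\cI(n^{s\varphi})=\frac12\sigma^2s^2+O(s^3)$, so that
$g''(0)=\sigma^2$. If $\sigma>0$, the equation $r=g'(s)-g'(0)$ defines an
increasing analytic function $s(r)$ near $0$. We set $I(r)=sg'(s)-g(s)$. The
upper bound in (ii) is the exponential Chebyshev inequality at $s(r)$. The
lower bound follows from Theorem \ref{thm:2} at $s(r')$, letting
$r'\downarrow r$.

For the last statement, let $A$ be the event in (ii), and fix
$\varphi'\in\cT$ and $r_1>0$. By \eqref{eq:lln}, the derivative of
$\Lambda$ at $s\varphi$ in the direction $\varphi'$ is
$\lla n^{s\varphi},\varphi'\rra$. For small $s'>0$, the exponential Chebyshev
inequality with the test function $s\varphi\pm s'\varphi'$ gives
\[
 \limsup_{\eta\to0}\eta^d\log\bbP\big(A\cap\{\pm\lla W_\eta-n^{s\varphi},\varphi'\rra
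 \geq r_1\}\big)\leq-I(r)-s'r_1+O(s'^2).
\]
This is strictly less than $-I(r)$ when $s'$ is small enough. Dividing by
$\bbP(A)$ completes the proof.
\end{proof}

\end{document}
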